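\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\car}[1]{\|#1\|_{\mathcal C}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Integrals of derivatives in irregular domains]{The sharp order of growth for integrals \\ of derivatives of rational and $n$-valent functions \\ in irregular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We find the order of the largest value of $\int_G|f'|^p\,dA$, $1\le p\le2$, over mean $n$-valent functions bounded by one in an arbitrary bounded simply connected domain $G$. The constants depend neither on $G$ nor on $n$. The same order is attained by $n$-valent functions in John domains and by rational functions of degree $n$ in quasidisks. For rational functions and $p>1$ we find the sharp order in all John domains, of any connectivity; it is governed by the exterior of the domain. As consequences, we obtain necessary and sufficient conditions for Dolzhenko's inequalities and answer a question of Baranov and Kayumov about Peller's inequality.
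\end{abstract}

\maketitle

\section{Introduction}

The derivative of a bounded analytic function in the disk $\D=\{|z|<1\}$ need not be area integrable. The first example is due to S.\,N.~Mergelyan \cite{Mer}, and W.~Rudin \cite{Rud} found one among Blaschke products. For functions of finite degree the integral is finite, and one may ask how fast it can grow with the degree. In plane domains this problem goes back to E.\,P.~Dolzhenko \cite{Dol}, who applied it to inverse theorems of rational approximation.

Let $G\subset\C$ be a bounded domain of diameter $D$. We write $dA$ for plane Lebesgue measure, $|E|$ for the area of a set, $\Ha$ for length, and $B(z,r)$ for an open disk. An analytic function $f$ is \emph{$n$-valent} in $G$ if it takes each value at most $n$ times. It is \emph{mean $n$-valent} if $\int_{\{|f|<r\}}|f'|^2dA\le\pi nr^2$ for all $r>0$. For $1\le p\le2$ and $n\in\mathbb N$ denote by
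$$
R_p(n)\le U_p(n)\le V_p(n)
$$
the suprema of $\int_G|f'|^p\,dA$ over the functions with $|f|\le1$ in $G$ which are, respectively, rational of degree at most $n$, $n$-valent, and mean $n$-valent. For finitely connected domains with smooth boundary Dolzhenko proved that
\begin{equation}\label{dol}
R_p(n)=O(n^{p-1}),\quad 1<p\le2,\qquad\qquad R_1(n)=O(\log n).
\end{equation}

A.\,D.~Baranov and I.\,R.~Kayumov \cite{BK1} extended \eqref{dol} to finitely connected John domains with rectifiable boundary. They also showed that in the disk $R_1(n)$ has order $\sqrt{\log n}$, the lower bound resting on a construction of R.~Ba\~nuelos and C.\,N.~Moore \cite{BM}. Later \cite{BK2,BK3} they obtained $U_p(n)=O(n^{p-1})$ and $U_1(n)=O(\sqrt{\log n})$ for all simply connected domains with rectifiable boundary. For fractal boundaries \cite{BK3} contains upper bounds in terms of the Minkowski dimension, which are close to sharp in certain cases, and lower bounds in terms of the integral means spectrum. Mean $n$-valent functions were considered by the same authors and R.~Zarouf \cite{BKZ}.

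Our aim is to find the true order of these quantities for a given domain, however irregular its boundary. The notation $X\lesssim Y$ means that $X\le CY$ with an absolute constant $C$, and $X\asymp Y$ means that $X\lesssim Y\lesssim X$.

Suppose first that $G$ is simply connected, and let $\varphi$ be a conformal map of $\D$ onto $G$. Put
$$
d(z)=\dist(z,\partial G),\qquad \sigma(t)=\big|\{z\in G: d(z)\le t\}\big|.
$$
By a theorem of B.~Sz.-Nagy (see \S3), the function $\sigma$ is concave. Its right derivative $L(t)$ is, for almost every $t$, the length of the inner parallel curve $\{z\in G:d(z)=t\}$. Let $\delta_n$ be the unique positive root of the equation
$$
\sigma(\delta_n)=n\delta_n^2 .
$$
For the case $p=1$ we also need the quantity
$$
\Lambda(\delta)=\int_0^{2\pi}\bigg(\int_{\{r:\ d(\varphi(re^{i\theta}))>\delta\}}\frac{|\varphi'(re^{i\theta})|^2}{1-r}\,dr\bigg)^{1/2}d\theta .
$$

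\begin{theorem}\label{t1}
Let $G$ be any bounded simply connected domain, $n\in\mathbb N$ and $\delta=\delta_n$. Then
\begin{equation}\label{mainp}
n\delta^{2-p}\lesssim V_p(n)\lesssim\frac{n\delta^{2-p}}{p-1},\qquad 1<p\le2,
\end{equation}
\begin{equation}\label{main1}
V_1(n)\asymp n\delta+\Lambda(\delta).
\end{equation}
Moreover,
\begin{equation}\label{geom}
n\delta+\bigg(\int_\delta^\infty L(t)^2\,\frac{dt}{t}\bigg)^{1/2}\lesssim V_1(n)\lesssim n\delta+\int_\delta^\infty\frac{L(t)\,dt}{t\sqrt{\log(t/\delta)}}\lesssim n\delta\sqrt{\log(n+1)}.
\end{equation}
\end{theorem}

For example, if $\sigma(t)$ has order $t^{2-\alpha}$ with $1<\alpha<2$, then $V_p(n)$ has order $n^{1-(2-p)/\alpha}$ for all $p\in[1,2]$, with no logarithmic factor at $p=1$. If $\sigma(t)$ has order $t\log^b(1/t)$ with $b\ge0$, then $V_1(n)$ has order $(\log n)^{b+1/2}$.

The next theorem concerns functions which are $n$-valent in the strict sense.

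\begin{theorem}\label{t2}
Let $G$ be any bounded simply connected domain.

{\rm 1.} If $\sigma(\delta_n/M)\le\sigma(\delta_n)/2$, then $U_p(n)\ge cV_p(n)$ for $1\le p\le2$, where $c>0$ depends only on $M$ and $p$.

{\rm 2.} Let $1\le p<2$, $1\le \alpha\le2$ and $(p,\alpha)\ne(1,1)$. Then $U_p(n)=O(n^{1-(2-p)/\alpha})$ if and only if $\sigma(t)=O(t^{2-\alpha})$ as $t\to0$.

{\rm 3.} Each of the estimates $U_1(n)=O(\sqrt{\log n})$ and $U_p(n)=O(n^{p-1})$, $1<p<2$, is equivalent to $\Ha(\partial G)<\infty$.
\end{theorem}

The hypothesis of statement 1 holds for all $n$, with one $M$, in every simply connected John domain (see \S4). Statement 2 shows that the exponent of growth is always determined by the inner Minkowski dimension of the boundary. Statement 3 is the converse of the theorem of \cite{BK2,BK3}.

Rational functions behave differently, because their poles have to lie outside $\overline G$. Now let $G$ have arbitrary connectivity. Let $N(\rho)$ be the largest number of pairwise disjoint open disks of radius $\rho$ which lie in $\C\setminus\overline G$ and touch $\overline G$. Put
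$$
\rho_n=\sup\{\rho\in(0,D]:\ N(\rho)\ge n\}.
$$
The absence of zero interior angles will be used in the following weak form, satisfied by all John domains:
\begin{equation}\label{dens}
|G\cap B(\zeta,r)|\ge\kappa r^2,\qquad \zeta\in\partial G,\quad 0<r\le D.
\end{equation}

\begin{theorem}\label{t3}
For every bounded domain $G$,
\begin{equation}\label{rat}
R_p(n)\lesssim\frac{n\rho_n^{2-p}}{p-1},\quad 1<p\le2,\qquad\qquad R_1(n)\lesssim n\rho_n\log(n+1).
\end{equation}
If \eqref{dens} holds, then also $R_p(n)\gtrsim\kappa\, n\rho_n^{2-p}$ for $1\le p\le2$. In this case, for $1<p<2$, one has $R_p(n)=O(n^{p-1})$ if and only if $\overline G$ has finite perimeter.
\end{theorem}

Perimeter is understood in the sense of De Giorgi. We will see that $n\rho_n\lesssim\Ha(\partial G)$, so \eqref{dol} holds in every domain whose boundary has finite length. For infinitely connected domains of this kind Dolzhenko's original $\log n$ cannot be improved (see \S5).

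In general $R_p(n)$ is much smaller than $V_p(n)$; a disk slit along a von Koch arc is an example. To state when they agree, we say that $G$ satisfies the \emph{interior corkscrew condition} if, for some $\kappa>0$, each set $B(\zeta,r)\cap G$ with $\zeta\in\partial G$ and $0<r\le D$ contains a disk of radius $\kappa r$. The \emph{exterior corkscrew condition} asks the same of $B(\zeta,r)\setminus\overline G$. John domains satisfy the first condition, and quasidisks satisfy both.

\begin{theorem}\label{t4}
Let a bounded simply connected domain satisfy both corkscrew conditions. Then $R_p(n)\ge cV_p(n)$ for all $n$ and $1\le p\le2$, where $c>0$ depends only on $\kappa$ and $p$.
\end{theorem}

Thus Theorem \ref{t1} solves Dolzhenko's problem in every quasidisk. In the von Koch snowflake, for instance, $R_p(n)$ has order $n^{1-(2-p)\log3/\log4}$, $1\le p\le 2$. In \S7 we describe the quasidisks in which Peller's inequality holds, and so answer a question from \cite[\S5]{BK1}.

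Two cases are not settled. We do not know whether the hypothesis in statement 1 of Theorem \ref{t2} can be dropped. Outside the class of Theorem \ref{t4}, we determine $R_1(n)$ under condition \eqref{dens} only up to a factor $\log n$.

The main difficulty lies in the lower bounds. They come from a construction, given in \S2, of bounded functions whose derivative has any size permitted by the Carleson condition and the Dirichlet integral. It is in the spirit of the theorems of de Leeuw, Kahane and Katznelson \cite{LKK} and of S.\,V.~Kislyakov \cite{Kis} on Fourier coefficients of bounded functions. For derivatives of $H^q$ functions with $q<\infty$, related embedding theorems are due to D.~Luecking \cite{Lue}. The upper bounds in Theorem \ref{t1} use a splitting of the domain of the kind employed in \cite{BK1,BK2,BK3}. The upper bounds in Theorem \ref{t3} rely on E.\,M.~Dyn'kin's idea \cite{Dyn1,Dyn2} of cutting off a rational function by means of a Blaschke product.

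\section{Bounded functions with a large derivative in the disk}

We parametrize the circle by $\zeta(x)=e^{2\pi ix}$, $x\in\mathbb R/\mathbb Z$. The letters $I,J$ denote half-open dyadic arcs, of length $|I|=2^{-k}$, $k\ge0$. The boxes
$$
Q_I=\{r\zeta(x):\ x\in I,\ |I|/2<1-r\le|I|\}
$$
partition $\D$. Let $Q_I^*$ be the $|I|/4$-neighbourhood of $Q_I$. These sets have bounded overlap and bounded hyperbolic diameter. For a nonnegative sequence $a=(a_I)$ put
$$
\car a^2=\sup_I\frac1{|I|}\sum_{J\subset I}a_J^2|J|.
$$
Note that $a_I\le\car a$.

\begin{lemma}\label{l1}
Let $u\in C^2(\D)$, $0\le u\le1$ and $\Delta u\le0$. If $a_I^2\le\int_{Q_I^*}|\Delta u|\,dA$ for all $I$, then $\car a\lesssim1$.
\end{lemma}

\begin{proof}
Let $g$ be the Green function of $\D$ and let $w\in Q_I$. By the Riesz representation, $\int_\D g(z,w)|\Delta u(z)|\,dA(z)\le2\pi$. For $z\in Q_J^*$ and $J\subset I$ we have
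$$
g(z,w)\ge\frac{(1-|z|^2)(1-|w|^2)}{2|1-\overline wz|^2}\gtrsim\frac{|J|}{|I|}.
$$
It remains to sum over $J$.
\end{proof}

The following lemma is the key to our lower bounds. The symbol $\E$ denotes expectation.

\begin{lemma}\label{l2}
Let $a$ be finitely supported and $\car a\le1$. There is a random analytic function $f$ in $\D$, defined on a finite probability space, such that $|f|\le1$,
$$
\E\int_\D|f'|^2dA\lesssim\sum_Ia_I^2,\qquad\text{and}\qquad \E|f'(z)|\gtrsim\frac{a_I}{|I|}\quad\text{for all $I$ and all }z\in Q_I.
$$
\end{lemma}

\begin{proof}
Let $x_I$ be the centre of $I$, and let $I'$ be the concentric arc of length $|I|/100$. Let $\psi_I$ be the piecewise linear function which vanishes outside $I'$ and equals $1$ at $x_I$. Its integral is $|I|/200$ and its Lipschitz constant is $200/|I|$. Take independent random signs $\varepsilon_I$ and put
$$
v=\frac14\sum_I\varepsilon_Ia_I\psi_I,\qquad\qquad Hu(z)=\int_0^1\frac{\zeta(x)+z}{\zeta(x)-z}\,u(x)\,dx .
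$$
Let $u$ be $\cos v$ or $\sin v$, each with probability $1/2$, and set $f=\exp(Hu-1)$. Since $|\operatorname{Re}Hu|\le1$, we have
$$
|f|\le1,\qquad e^{-2}|(Hu)'|\le|f'|\le|(Hu)'|.
$$

By the Douglas formula, $\int_\D|(Hu)'|^2dA$ is a constant multiple of
$$
[u]^2=\iint\frac{|u(x)-u(y)|^2}{|\zeta(x)-\zeta(y)|^2}\,dx\,dy.
$$
Clearly $[u]\le[v]$ and $[\psi_I]\lesssim1$. By the independence of the signs, $\E[v]^2\lesssim\sum a_I^2$. This gives the first estimate.

Now fix $I$ with $a_I>0$ and $z\in Q_I$. Since $|(He^{iv})'|\le|(H\cos v)'|+|(H\sin v)'|$, it suffices to estimate from below the mean modulus of
$$
(He^{iv})'(z)=\int_0^1k(x)e^{iv(x)}dx,\qquad k(x)=\frac{2\zeta(x)}{(\zeta(x)-z)^2}.
$$
Write $v=w+\varepsilon_Ia_I\psi_I/4$, so that $w$ does not involve $\varepsilon_I$. The half-difference of the two functions $e^{iv}$ corresponding to $\varepsilon_I=\pm1$ is $ie^{iw}\sin(a_I\psi_I/4)$. Hence
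\begin{equation}\label{flip}
\E|(He^{iv})'(z)|\ge m\,\E\bigg|\int k\,e^{iw}d\nu\bigg|,
\end{equation}
where $m=\int\sin(a_I\psi_I/4)\,dx$ and $d\nu=m^{-1}\sin(a_I\psi_I/4)\,dx$. As $a_I\le1$, we have $m\ge a_I|I|/1600$, and $\nu$ is a probability measure on $I'$ with density at most $400/|I|$.

We show that $w$ oscillates little with respect to $\nu$. Let $x,y\in I'$. Arcs $J$ disjoint from $I$ do not contribute to $w(x)-w(y)$. If $J\supsetneq I$, then $|\psi_J(x)-\psi_J(y)|\le2|I|/|J|$. If $J\subsetneq I$, then $|\psi_J(x)-\psi_J(y)|^2\le\psi_J(x)+\psi_J(y)$ and $\int\psi_J\,d\nu\le2|J|/|I|$. Therefore
$$
\E\iint|w(x)-w(y)|^2d\nu(x)\,d\nu(y)\le\frac1{16}\bigg(4\sum_{j\ge1}4^{-j}+4\sum_{J\subset I}a_J^2\frac{|J|}{|I|}\bigg)\le\frac13 .
$$
Using $\cos t\ge1-t^2/2$, we get
$$
\E\bigg|\int e^{iw}d\nu\bigg|\ge\E\bigg|\int e^{iw}d\nu\bigg|^2=\E\iint\cos\big(w(x)-w(y)\big)\,d\nu(x)\,d\nu(y)\ge\frac56 .
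$$
Finally, $|k'/k|=2\pi|\zeta+z|/|\zeta-z|\le8\pi/|I|$, whence $|k(x)/k(x_I)-1|\le1/2$ on $I'$. Also $|k(x_I)|\gtrsim|I|^{-2}$. So the right-hand side of \eqref{flip} is at least $m|k(x_I)|(5/6-1/2)\gtrsim a_I/|I|$.
\end{proof}

Call $a$ \emph{$n$-admissible} if $\car a\le1$ and $\sum a_I^2\le n$. We can now solve the extremal problem for an arbitrary measure.

\begin{proposition}\label{p1}
Let $\mu$ be a positive Borel measure on $\D$, finite on compact sets, and let $1\le p\le2$. Then
$$
\sup_f\int_\D|f'|^p\,d\mu\asymp\sup_a\sum_I\frac{\mu(Q_I)}{|I|^p}\,a_I^p,
$$
where $f$ runs over the mean $n$-valent functions with $|f|\le1$, and $a$ over the $n$-admissible sequences.
\end{proposition}

\begin{proof}
Given $f$, put $a_I=|I|\sup_{Q_I}|f'|$. By subharmonicity, $a_I^2\lesssim\int_{Q_I^*}|f'|^2dA$. Since $\int_\D|f'|^2dA\le\pi n$, this gives $\sum a_I^2\lesssim n$. Lemma \ref{l1} with $u=1-|f|^2$ gives $\car a\lesssim1$. The upper estimate follows.

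For the lower estimate denote the left-hand side by $V$. We may assume that $a$ is finitely supported. Take $f$ from Lemma \ref{l2} and put $Y=(\pi n)^{-1}\int_\D|f'|^2dA$, so that $\E Y\lesssim1$. The function $g=(2+f/\sqrt{1+Y})/3$ satisfies $1/3\le|g|\le1$ and $\int_\D|g'|^2dA\le\pi n/9$. Hence it is mean $n$-valent, and $\int|f'|^pd\mu\le9(1+Y)V$. Take expectations and use $\E|f'|^p\ge(\E|f'|)^p$.
\end{proof}

We also need the dyadic form of tent space duality \cite{CMS}. We include the short proof.

\begin{lemma}\label{l3}
Let $(b_I)$ be a finitely supported nonnegative sequence and $S(x)=(\sum_{I\ni x}b_I^2)^{1/2}$. If $\car a\le1$, then $\sum a_Ib_I|I|\le\sqrt2\int S\,dx$. There is a sequence $a$ with the same support as $b$ such that $\car a\le1$ and $\sum a_Ib_I|I|=\int S\,dx$.
\end{lemma}

\begin{proof}
Put $S_I=(\sum_{J\supset I}b_J^2)^{1/2}$; all sums below are over the support of $b$. By telescoping, $\sum_{I\ni x}b_I^2/S_I\le2S(x)$. The maximal arcs with $S_I>\lambda$ are disjoint and lie in $\{S>\lambda\}$. So $\sum_{S_I>\lambda}a_I^2|I|$ is at most the length of that set, and integration in $\lambda$ gives $\sum a_I^2|I|S_I\le\int S\,dx$. The first assertion now follows from the Cauchy--Schwarz inequality.

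For the second take $a_I=b_I|I|^{-1}\int_IS^{-1}dx$. Then $\sum a_Ib_I|I|=\int S\,dx$, and $a_I^2|I|\le\int_Ib_I^2S^{-2}dx$, which implies $\car a\le1$.
\end{proof}

\section{Estimates in simply connected domains}

We use the following classical result of Sz.-Nagy \cite{SN} (see also \cite{Har}): \emph{for a bounded simply connected domain the function $\sigma$ is concave on $[0,\infty)$.} It is enough to know this for analytic boundaries, since the general case follows by exhausting $G$ with the domains $\varphi(r\D)$. Thus $L$ is nonincreasing, and
\begin{equation}\label{conc}
L(t)\le\sigma(t)/t,\qquad \sigma(Mt)\le M\sigma(t)\quad(M\ge1),\qquad \int_Gh(d)\,dA=\int_0^\infty h(t)L(t)\,dt
\end{equation}
for $h\ge0$. In particular, $L(\delta_n)\le n\delta_n$. Also $\delta_n\le D/\sqrt n$, because $|G|\le D^2$.

Put $\ell_I=\sup_{Q_I}d\circ\varphi$. By the Koebe theorems there is an absolute constant $c_0\in(0,1)$ such that
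\begin{equation}\label{koebe}
c_0\ell_I\le d\circ\varphi\le\ell_I\ \text{ on }Q_I,\qquad |\varphi'|\asymp\ell_I/|I|\ \text{ on }Q_I^*,\qquad|\varphi(Q_I)|\asymp\ell_I^2 .
\end{equation}
Mean valence is conformally invariant. So Proposition \ref{p1} with $d\mu=|\varphi'|^{2-p}dA$ gives
\begin{equation}\label{disc}
V_p(n)\asymp\sup\Big\{\sum_I\ell_I^{2-p}a_I^p:\ a\text{ is $n$-admissible}\Big\}.
\end{equation}

\begin{lemma}\label{l4}
Let $t>0$. Put $a_I=\ell_I/t$ if $\ell_I\le t$, and $a_I=0$ otherwise. Then $\car a\lesssim1$.
\end{lemma}

\begin{proof}
Let $h=\log\big((1-|z|^2)|\varphi'(z)|/t\big)$. Then $\Delta h=-4(1-|z|^2)^{-2}$, and Koebe's inequality gives
$$
|\nabla h|=\bigg|\frac{\varphi''}{\varphi'}-\frac{2\overline z}{1-|z|^2}\bigg|\le\frac4{1-|z|^2}.
$$
The function $\Psi(s)=(1+e^{-s/8})^{-1}$ satisfies $0<\Psi<1$, $\Psi'>0$ and $\Psi''\le\Psi'/8$. Hence for $u=\Psi(h)$ we have
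$$
\Delta u=\Psi'(h)\Delta h+\Psi''(h)|\nabla h|^2\le-\frac{2\Psi'(h)}{(1-|z|^2)^2}.
$$
If $\ell_I\le t$, then $\Psi'(h)\asymp(\ell_I/t)^{1/8}\ge a_I^2$ on $Q_I$. So $a_I^2\lesssim\int_{Q_I}|\Delta u|\,dA$, and Lemma \ref{l1} applies.
\end{proof}

Write $\|\varphi'\|=\sup_{r<1}\int_0^{2\pi}|\varphi'(re^{i\theta})|\,d\theta$. Recall that $\Ha(\partial G)\le\|\varphi'\|\le2\Ha(\partial G)$, where infinite values are allowed (see \cite[Ch.~10]{Pom}).

\begin{lemma}\label{l5}
We have $L(0)\asymp\|\varphi'\|\asymp\Ha(\partial G)$. If $f$ is analytic and $|f|\le1$ in $G$, then
\begin{equation}\label{energy}
\int_{\{d>2s\}}|f'|^2\,d(z)\,dA(z)\lesssim L(s),\qquad s>0.
\end{equation}
\end{lemma}

\begin{proof}
By concavity, the boundary layer of width $t$ in $\varphi(r\D)$ has area at most $t$ times the length of the boundary of this domain. Letting $r\to1$ we get $L(0)\le\|\varphi'\|$.

The components of $\{z\in G: d>t\}$ are simply connected. By the coarea formula, for almost every $t$ their boundaries have length at most $L(t)\le L(0)$. The components containing $\varphi(0)$ exhaust $G$ as $t\to0$, so their normalized conformal maps converge locally uniformly to $\varphi$. Hence $\|\varphi'\|\le2L(0)$.

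Now let $\Omega$ be a component of $\{z\in G: d>s\}$ and let $\psi$ map $\D$ conformally onto $\Omega$. In $\Omega$ the distance to $\partial\Omega$ equals $d-s$. The measure $|(f\circ\psi)'|^2(1-|z|^2)\,dA$ is a Carleson measure of norm $\lesssim1$. By Carleson's embedding theorem and the first part of the lemma,
$$
\int_\Omega|f'|^2(d-s)\,dA\le\int_\D|(f\circ\psi)'|^2(1-|z|^2)|\psi'|\,dA\lesssim\|\psi'\|\lesssim L_\Omega(0),
$$
where the subscript refers to the domain $\Omega$. Since $\sum_\Omega\sigma_\Omega(t)=\sigma(s+t)-\sigma(s)$, monotone convergence gives $\sum_\Omega L_\Omega(0)=L(s)$. This implies \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Throughout, $f$ is mean $n$-valent and $|f|\le1$.
\smallskip

\noindent{\bf The boundary layer.} By H\"older's inequality,
\begin{equation}\label{layer}
\int_{\{d\le t\}}|f'|^p\,dA\le(\pi n)^{p/2}\sigma(t)^{1-p/2}.
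\end{equation}
Since $|f'|\le1/d$, it follows that
\begin{equation}\label{split}
V_p(n)\le(\pi n)^{p/2}\sigma(t)^{1-p/2}+\int_t^\infty s^{-p}L(s)\,ds,\qquad t>0.
\end{equation}
Taking $t=\delta$ and using $L(s)\le n\delta$ for $s\ge\delta$, we obtain the upper estimate in \eqref{mainp}.

Now take the sequence $a$ from Lemma \ref{l4} with $t=\delta/c_0$. The union of the sets $\varphi(Q_I)$ with $\ell_I\le t$ contains the layer $\{d\le\delta\}$ and is contained in $\{d\le t\}$. Hence $\sum_{\ell_I\le t}\ell_I^2\asymp\sigma(\delta)=n\delta^2$, and $\sum a_I^2\asymp n$. So an absolute multiple of $a$ is $n$-admissible, and \eqref{disc} yields
\begin{equation}\label{low}
V_p(n)\gtrsim t^{-p}\sum_{\ell_I\le t}\ell_I^2\asymp n\delta^{2-p},\qquad1\le p\le2 .
\end{equation}
This completes the proof of \eqref{mainp}.
\smallskip

\noindent{\bf The case $p=1$.} Put
$$
T(t)=\int_0^1\bigg(\sum_{I\ni x,\ \ell_I>t}\frac{\ell_I^2}{|I|^2}\bigg)^{1/2}dx .
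$$
By \eqref{koebe}, $T(t/c_0)\lesssim\Lambda(t)\lesssim T(t)$. By \eqref{koebe} and \eqref{conc},
\begin{equation}\label{count}
\#\{I:\ell_I>\delta\}\lesssim\int_{\{d>c_0\delta\}}\frac{dA}{d^2}\le\frac{L(c_0\delta)}{c_0\delta}\lesssim n .
\end{equation}
Apply Lemma \ref{l3} with $b_I=\ell_I/|I|$ for $\ell_I>\delta$ and $b_I=0$ otherwise. We get a sequence $a$ such that
\begin{equation}\label{seq}
\car a\le1,\qquad\#\{I:a_I\ne0\}\lesssim n,\qquad\sum\ell_Ia_I=T(\delta).
\end{equation}
Since $a_I\le1$, an absolute multiple of $a$ is $n$-admissible. Together with \eqref{low} this gives $V_1(n)\gtrsim n\delta+T(\delta)\gtrsim n\delta+\Lambda(\delta)$.

Conversely, let $a$ be $n$-admissible and $t=\delta/c_0$. By the Cauchy--Schwarz inequality and Lemma \ref{l3},
$$
\sum_I\ell_Ia_I\le\sqrt n\,\Big(\sum_{\ell_I\le t}\ell_I^2\Big)^{1/2}+\sqrt2\,T(t)\lesssim n\delta+\Lambda(\delta).
$$
This proves \eqref{main1}.
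\smallskip

\noindent{\bf The estimates \eqref{geom}.} Let $\F(t)$ be the family of arcs $I$ for which $\varphi(Q_I)$ meets $\{t/2<d\le t\}$. This layer has area at least $tL(t)/2$. Therefore
\begin{equation}\label{fam}
t/2<\ell_I\le t/c_0\quad\text{for }I\in\F(t),\qquad\qquad\#\F(t)\gtrsim L(t)/t .
\end{equation}
For $k\ge1$ let $Y_k(x)$ be the sum of $\ell_I/|I|$ over the arcs $I\in\F(2^k\delta)$ containing $x$. The lengths of these arcs are distinct powers of two, so the sum is comparable to its largest term. Each arc belongs to boundedly many of the families $\F(2^k\delta)$, and $\int Y_k\,dx\gtrsim L(2^k\delta)$ by \eqref{fam}. Minkowski's inequality now gives
\begin{equation}\label{l2low}
T(\delta)\gtrsim\int_0^1\Big(\sum_{k\ge1}Y_k^2\Big)^{1/2}dx\gtrsim\Big(\sum_{k\ge1}L(2^k\delta)^2\Big)^{1/2}\gtrsim\bigg(\int_{2\delta}^\infty L(t)^2\,\frac{dt}t\bigg)^{1/2}.
\end{equation}
As $L(\delta)\le n\delta$, the first inequality in \eqref{geom} follows.

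For the second put $s_k=\delta\exp(2^k)$, $k\ge-1$. By \eqref{layer}, the integral of $|f'|$ over $\{d\le2s_0\}$ is $\lesssim n\delta$. For $k\ge0$, the Cauchy--Schwarz inequality and \eqref{energy} give
$$
\int_{\{2s_k<d\le2s_{k+1}\}}|f'|\,dA\lesssim L(s_k)^{1/2}\bigg(\int_{2s_k}^{2s_{k+1}}\frac{L(t)}t\,dt\bigg)^{1/2}\le2^{k/2}L(s_k)\lesssim\int_{s_{k-1}}^{s_k}\frac{L(t)\,dt}{t\sqrt{\log(t/\delta)}} .
$$
It remains to sum over $k$.

Finally, let $r$ be the inradius of $G$, so that $L(t)=0$ for $t\ge r$. If $\delta<r$, then $n\delta=\sigma(\delta)/\delta\ge\sigma(r)/r\ge\pi r$, and so $r/\delta\le n$. Since $L\le n\delta$ on $[\delta,r]$, the last inequality in \eqref{geom} follows.
\end{proof}

\section{Estimates for $n$-valent functions}

Strict control of the valence is obtained by interpolation. We use the classical theorem of Schur, Pick and Nevanlinna (see \cite[Ch.~I, IV]{Gar}): for an interpolation problem in $\D$ with $k$ conditions, counted with multiplicities, the solution of least $H^\infty$-norm is a constant multiple of a Blaschke product of degree less than $k$.

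\begin{lemma}\label{l6}
If $\car a\lesssim1$ and $\#\{I:a_I\ne0\}\lesssim n$, then $U_p(n)\gtrsim\sum\ell_I^{2-p}a_I^p$.
\end{lemma}

\begin{proof}
Keeping only the largest terms of the sum and rescaling, we may assume that $\car a\le1$ and that $a$ is supported on $m\le\lceil n/2\rceil$ arcs. For each of them fix $z_I\in Q_I$. By Lemma \ref{l2} there is a function $f$ with $|f|\le1$ and
$$
\sum\ell_I^{2-p}|I|^p|f'(z_I)|^p\gtrsim\sum\ell_I^{2-p}a_I^p .
$$
Interpolate the $2m$ values $f(z_I)$, $f'(z_I)$ with least norm. This norm is at most $1$, so we obtain a Blaschke product $B$ of degree at most $2m-1\le n$ with $|B'(z_I)|\ge|f'(z_I)|$. By subharmonicity and \eqref{koebe},
$$
\int_{Q_I^*}|B'|^p|\varphi'|^{2-p}dA\gtrsim\ell_I^{2-p}|I|^p|B'(z_I)|^p .
$$
Summing over $I$, we see that the $n$-valent function $B\circ\varphi^{-1}$ gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
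By \eqref{fam} and Lemma \ref{l4}, the indicator $a$ of any subfamily of $\F(t)$ satisfies $\car a\lesssim1$. Apply Lemma \ref{l6} to a subfamily with $\min\{n,\#\F(t)\}$ elements, and also to the sequence \eqref{seq}. We get
\begin{equation}\label{U}
U_p(n)\gtrsim\min\{n,L(t)/t\}\,t^{2-p}\quad(t>0),\qquad\qquad U_1(n)\gtrsim T(\delta_n)\gtrsim\Lambda(\delta_n).
\end{equation}

1. The hypothesis forces $M>1$, and concavity gives $L(\delta_n/M)\ge\sigma(\delta_n)/(2\delta_n)=n\delta_n/2$. Take $t=\delta_n/M$ in \eqref{U} and compare with Theorem \ref{t1}.

2. If $\sigma(t)=O(t^{2-\alpha})$, then $L(t)=O(t^{1-\alpha})$. Since $p+\alpha>2$, inequality \eqref{split} with $t=n^{-1/\alpha}$ gives the estimate. For the converse we may assume that $\alpha<2$. For small $t$ take $n=\lfloor L(t)/t\rfloor$. By \eqref{U}, $nt^{2-p}=O(n^{1-(2-p)/\alpha})$, that is, $n=O(t^{-\alpha})$. Thus $L(t)=O(t^{1-\alpha})$, and integration gives $\sigma(t)=O(t^{2-\alpha})$.

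3. By Lemma \ref{l5}, the boundary has finite length exactly when $L(0)=\sup_t\sigma(t)/t$ is finite. So the case $p>1$ follows from statement 2 with $\alpha=1$. For $p=1$, \eqref{geom} gives $U_1(n)\lesssim L(0)\sqrt{\log(n+1)}$. On the other hand, fix $t>0$. By \eqref{U} and \eqref{l2low}, $U_1(n)\gtrsim L(t)\sqrt{\log(t/(2\delta_n))}$ for large $n$. Since $\delta_n\le D/\sqrt n$, we get $\liminf U_1(n)/\sqrt{\log n}\gtrsim L(t)$. It remains to let $t\to0$.
\end{proof}

Let us check the hypothesis of statement 1 under the interior corkscrew condition. For $0<s\le D$ let $Z_s$ be a maximal $4s$-separated subset of $\partial G$. The disks $B(\zeta,5s)$, $\zeta\in Z_s$, cover the layer $\{d\le s\}$. The disks $B(\zeta,s)$ are disjoint, and each contains a disk of radius $\kappa s/2$ in $G$ on which $\kappa s/2<d\le s$. Hence
\begin{equation}\label{net}
\sigma(s)\le25\pi s^2\,\#Z_s,\qquad\qquad\sigma(s)-\sigma(\kappa s/2)\ge\frac{\pi\kappa^2}4s^2\,\#Z_s .
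\end{equation}
Thus $\sigma(\kappa s/2)\le(1-\kappa^2/100)\sigma(s)$, and iteration gives the hypothesis with $M=M(\kappa)$.

\section{Rational functions in domains of arbitrary connectivity}

In this section $G$ is any bounded domain, $K=\overline G$ and $d_*(z)=\dist(z,K)$. The number $N(\rho)$ is the largest cardinality of a $2\rho$-separated subset of $\{d_*=\rho\}$. It is nonincreasing in $\rho$, since a disk can be shrunk towards its point of contact. We need three elementary estimates:
\begin{equation}\label{coins}
\rho_n\ge\frac D{2n},\qquad N(2\rho_n)\le9n,\qquad\big|\{\rho<d_*<2\rho\}\big|\le9\pi\rho^2N(\rho).
\end{equation}
For the first, take $n$ parallel lines which meet $K$ and are $D/n$ apart, and on each choose a point with $d_*=D/(2n)$. The second follows from the definition if $2\rho_n\le D$. Otherwise it follows by comparing areas, since $N(\rho)\le9$ for $\rho\ge D$. For the third, every point of the set lies within $\rho$ of $\{d_*=\rho\}$, hence within $3\rho$ of a maximal $2\rho$-separated subset of it.

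\begin{lemma}\label{l7}
Let $R$ be a rational function of degree at most $n$ with $|R|\le1$ on $K$, and let $0<\rho\le2D$. There are a compactly supported Lipschitz function $F$, equal to $R$ near $K$, a set $E\subset\{0<d_*<2\rho\}$ and a function $h\ge0$ such that
$$
|\overline\partial F|\lesssim h\mathbf 1_E+\rho^{-1}\mathbf 1_{\{\rho<d_*<2\rho\}},\qquad\int h^2\,dA\le\pi n,\qquad\int_E\frac{dA}{d_*^2}\lesssim n .
$$
\end{lemma}

\begin{proof}
As $K$ is a continuum, each component $\Omega$ of its complement in the Riemann sphere is simply connected. Let $\Phi$ map $\Omega$ conformally onto $\D$. Define $B$ in $\Omega$ as the composition of $\Phi$ with the finite Blaschke product whose zeros are the images of the poles of $R$ in $\Omega$, with multiplicities. Put $B=1$ on $K$ and on the components without poles. By the maximum principle, $|RB|\le1$. The set $\{|B|\le5/6\}$ is a compact subset of the sphere disjoint from $K$. The function $h$, equal to $|B'|$ outside $K$ and to $0$ on $K$, satisfies $\int h^2dA\le\pi n$.

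Let $\lambda=|\Phi'|/(1-|\Phi|^2)$ in each component. Hardy's inequality
$$
\int_\D\frac{u^2}{(1-|z|^2)^2}\,dA\le\int_\D|\nabla u|^2dA
$$
holds for compactly supported Lipschitz functions. Transplanting it by $\Phi$ and taking $u=(5/6-|B|)_+$, we get $\int_{\{|B|\le2/3\}}\lambda^2dA\le36\pi n$.

Let $0<d_*(z)\le4D$. Take a point $\zeta\in K$ nearest to $z$, and $\zeta'\in K$ with $|\zeta-\zeta'|\ge D/2$. The map $w\mapsto1/(w-\zeta')$ takes the component of $z$ to a simply connected plane domain which omits $1/(\zeta-\zeta')$. Koebe's one-quarter theorem gives
$$
\lambda(z)\ge\frac{|\zeta-\zeta'|}{4|z-\zeta'||z-\zeta|}\ge\frac1{40\,d_*(z)}.
$$
So the set $E=\{d_*<2\rho,\ |B|\le2/3\}$ has the required property.

Finally, put $F=R\,\chi(|B|)\,\eta(d_*/\rho)$, where $\chi$ and $\eta$ are piecewise linear, $\chi=0$ on $[0,1/3]$, $\chi=1$ on $[2/3,1]$, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Since $|R|\le3$ wherever $\chi(|B|)\ne0$, the estimate for $\overline\partial F$ follows.
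\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
{\bf Estimates from above.} Apply Lemma \ref{l7} with $\rho=2\rho_n$. Then $|E|\lesssim n\rho^2$. By the Cauchy--Schwarz inequality and \eqref{coins}, $\int|\overline\partial F|\,dA\lesssim n\rho$. The function $\partial F$ is the Beurling transform of $\overline\partial F$, and this transform has weak type $(1,1)$ (see \cite{St}). Hence
$$
\big|\{z\in G:|R'(z)|>s\}\big|\lesssim\min\{D^2,\ n\rho/s\},\qquad s>0 .
$$
On the set where $|R'|>1/\rho$ we use $\int_G|R'|^2dA\le\pi n$. This gives
$$
\int_G|R'|^p\,dA\lesssim\int_0^{1/\rho}s^{p-1}\min\{D^2,n\rho/s\}\,ds+n\rho^{2-p}.
$$
For $p>1$ the integral is at most $n\rho^{2-p}/(p-1)$. For $p=1$ it is at most $n\rho\big(1+\log_+(D^2/(n\rho^2))\big)\le n\rho(1+\log n)$, by \eqref{coins}. This proves \eqref{rat}.
\smallskip

\noindent{\bf Estimate from below.} Let $\rho=\rho_n/2$. Take $n$ disjoint disks $B(w_j,\rho)$ outside $K$, touching $K$ at points $\zeta_j\in\partial G$. The disks $B(\zeta_j,2\rho)$ have bounded overlap. For $n\ge3$ consider
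$$
R(z)=\sum_{1\le j\le n/3}\varepsilon_j\Big(\frac\rho{z-w_j}\Big)^3
$$
with independent random signs. The points $w_j$ are $2\rho$-separated and lie at distance $\rho$ from $K$, so $|R|\lesssim1$ on $K$. By Jensen's inequality, $\E|R'|^p$ is at least the $p$-th power of the modulus of the derivative of any single term. Hence $\E|R'|^p\gtrsim\rho^{-p}$ on $G\cap B(\zeta_j,\rho)$ for $j\le n/3$. By \eqref{dens}, $\E\int_G|R'|^pdA\gtrsim\kappa n\rho^{2-p}$. For $n\le2$ take $R=\rho/(z-w_1)$.
\smallskip

\noindent{\bf Finite perimeter.} For $1<p<2$ we have shown that $R_p(n)=O(n^{p-1})$ exactly when $n\rho_n$ is bounded. Suppose that $K$ has finite perimeter $P$. In each disk $B(\zeta_j,2\rho)$ both $K$ and its complement have area $\gtrsim\kappa\rho^2$. The relative isoperimetric inequality then gives $\sqrt\kappa\,n\rho\lesssim P$.

Conversely, if $n\rho_n$ is bounded, then $N(\rho)=O(1/\rho)$. By \eqref{coins} and the coarea formula, each small interval $(\rho,2\rho)$ contains a value $t$ for which the perimeter of $\{d_*\le t\}$ is $O(1)$. These sets converge to $K$ in measure, and perimeter is lower semicontinuous. (For these facts see \cite[Ch.~3]{AFP}.)
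\end{proof}

In any domain, a circle $|z-\zeta_j|=r$ with $r<\rho$ meets both $K$ and $B(w_j,\rho)$, and hence meets $\partial G$. So $\Ha(\partial G\cap B(\zeta_j,\rho))\ge\rho$, and $n\rho_n\lesssim\Ha(\partial G)$, as claimed in the Introduction.
\smallskip

\noindent{\bf Example.} For any positive sequence $\gamma_n\to0$ there is a domain with $\Ha(\partial G)<\infty$ and $R_1(n)\ge\gamma_n\log n$ for infinitely many $n$.

For $k\ge1$ take the square with centre $2^{-k}$ and side $b=4^{-k}$, and divide it into $n=n_k=m^2$ equal cells. Around the centre $w_j$ of each cell take the closed disk of radius $r=b/(10n)$. Let $G$ be obtained from $\D\setminus\{0\}$ by removing these disks for all $k$. Its boundary has finite length. For fixed $k$ let $R=\sum_j\varepsilon_jr/(z-w_j)$ with random signs. Then $|R|\lesssim1+rn/b\lesssim1$ in $G$, while
$$
\E\int_G|R'|\,dA\ge\sum_j\int_{\{r<|z-w_j|<b/(2m)\}}\frac{r\,dA}{|z-w_j|^2}=2\pi nr\log(5m)\gtrsim4^{-k}\log n_k .
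$$
It remains to choose $n_k$ growing fast enough.

\section{Proof of Theorem \ref{t4}}

Here the constants $c$, $C$, $C_1$ depend only on $\kappa$ and $p$. Write $\delta=\delta_n$.

For $\zeta\in Z_s$ the set $B(\zeta,s)\setminus K$ contains a disk of radius $\kappa s$. Move this disk towards $\zeta$ until it touches $K$; it stays in $B(\zeta,s)$. Hence $N(\kappa s)\ge\#Z_s$. For $s=\delta/(25\pi)$, \eqref{net} and the concavity of $\sigma$ give $\#Z_s\ge n$. Thus $\rho_n\ge c\delta$, and by Theorem \ref{t3}
\begin{equation}\label{Rlow}
R_p(n)\ge cn\delta^{2-p},\qquad1\le p\le2 .
\end{equation}
In view of \eqref{mainp}, this settles the case $p>1$.

For $p=1$ we use Vitushkin's localization scheme (see \cite[Ch.~VIII]{Gam}). Let $f$ be mean $n$-valent with $|f|\le1$, extended by zero outside $G$. Let $(\phi_j)$ be a smooth partition of unity with $|\nabla\phi_j|\lesssim1/\delta$, subordinate to the disks $B_j$ of radius $\delta$ centred at the points of $\delta\mathbb Z^2$. The functions
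$$
f_j(z)=\frac1\pi\int\frac{f(z)-f(\xi)}{z-\xi}\,\overline\partial\phi_j(\xi)\,dA(\xi)
$$
satisfy $|f_j|\lesssim1$ and $\overline\partial f_j=\phi_j\overline\partial f$, and they vanish at infinity. Therefore $f=\sum f_j$ in $G$, where the sum is over the disks $B_j$ which meet $\partial G$. By \eqref{net} there are at most $C\sigma(\delta)/\delta^2=Cn$ such disks.

For each of them choose $\zeta_j\in B_j\cap\partial G$ and a disk $B(w_j,\kappa\delta)\subset B(\zeta_j,\delta)\setminus K$. For $|z-w_j|>3\delta$ we have $f_j=\sum_{k\ge1}c_{jk}(z-w_j)^{-k}$ with $|c_{jk}|\lesssim(3\delta)^k$. Let $g_j$ be the sum of the first two terms of this series. Then
$$
|f_j(z)-g_j(z)|\le C\big(1+|z-\zeta_j|/\delta\big)^{-3},\qquad z\in G .
$$
The points $\zeta_j$ lie within $\delta$ of distinct lattice points, and $|z-\zeta_j|\ge d(z)$. So the rational function $R=\sum g_j$, whose degree is at most $C_1n$ for some integer $C_1$, satisfies
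$$
|f-R|\le C(1+d/\delta)^{-1}\quad\text{in }G.
$$
In particular, $|R|\le C$ in $G$, and $|f'-R'|\le C\delta/d^2$ by Cauchy's estimate. Hence
$$
\int_{\{d>\delta\}}|f'-R'|\,dA\le C\delta\int_\delta^\infty\frac{L(t)}{t^2}\,dt\le Cn\delta .
$$
Together with \eqref{layer} and \eqref{Rlow}, this gives $V_1(n)\le Cn\delta+CR_1(C_1n)\le CR_1(C_1n)$.

By \eqref{disc}, $V_1(Mn)\lesssim\sqrt M\,V_1(n)$ for $M\ge1$. So for $n\ge C_1$ we obtain $V_1(n)\le CV_1(\lfloor n/C_1\rfloor)\le CR_1(n)$. For $n<C_1$ the assertion follows from \eqref{geom} and \eqref{Rlow}. \qed

\section{A weighted inequality of Peller type}

In the disk, V.\,V.~Peller's theorem \cite{Pel} implies that
\begin{equation}\label{peller}
\int_G|R'(z)|^p\,d(z)^{p-2}\,dA(z)\le Cn\,\|R\|_{H^\infty(G)}^p
\end{equation}
for rational functions of degree at most $n$ and $p>1$. Baranov and Kayumov \cite[\S5]{BK1} asked whether this remains true for $1<p<2$ in simply connected John domains. They wrote the integral in the disk, which is equivalent by the Koebe theorem.

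The answer depends on the Assouad dimension $\dim_A\partial G$. This is the infimum of the numbers $s$ for which, with some $C$, every set $\partial G\cap B(\zeta,r)$ can be covered by $C(r/t)^s$ disks of any radius $t<r$.

\begin{theorem}\label{t5}
Let $G$ be a bounded domain and $1<p<2$. If $\dim_A\partial G<p$, then \eqref{peller} holds with $C=C(G,p)$. Conversely, if $G$ satisfies both corkscrew conditions and \eqref{peller} holds for $n=1$, then $\dim_A\partial G<p$.
\end{theorem}

Snowflake curves of any dimension $\alpha\in(1,2)$ are quasicircles. Insert well separated and sufficiently small copies of the successive polygonal approximations of such a curve into a side of a square. This produces a rectifiable quasicircle of Assouad dimension at least $\alpha$. So for each $p\in(1,2)$ the answer to the question is negative, even for John domains with rectifiable boundary.

\begin{proof}
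We regard $d=\dist(\cdot,\partial G)$ as a function on $\C$; it equals $d_*$ outside $K$. We use two facts from \cite[Theorem 1.1, Remark 3.2, Lemma 3.3]{DILTV}. First, if $\dim_A\partial G<p$, then $d^{p-2}$ is a Muckenhoupt $A_p$ weight. Second, if $|\partial G|=0$ and
\begin{equation}\label{aik}
\int_{B(\zeta,r)}d^{p-2}\,dA\le Cr^p,\qquad\zeta\in\partial G,\quad r>0,
\end{equation}
then $\dim_A\partial G<p$.

Let $\dim_A\partial G<p$ and $|R|\le1$ in $G$. Apply Lemma \ref{l7} with $\rho=D$. The Beurling transform is bounded in $L^p$ with an $A_p$ weight \cite[Ch.~V]{St}. Hence, by H\"older's inequality,
$$
\int_G|R'|^pd^{p-2}dA\le C\int|\overline\partial F|^pd^{p-2}dA\le C\bigg(\int h^2dA\bigg)^{p/2}\bigg(\int_E\frac{dA}{d_*^2}\bigg)^{1-p/2}+C\le Cn .
$$

For the converse let $\zeta\in\partial G$ and $r\le D$, and take a disk $B(w,\kappa r)\subset B(\zeta,r)\setminus K$. Inequality \eqref{peller} for $R=\kappa r/(z-w)$ gives $\int_{G\cap B(\zeta,r)}d^{p-2}dA\le Cr^p$. Now let $t\le r\le D/3$. The argument which proved \eqref{net}, applied to a maximal $4t$-separated subset of $\partial G\cap B(\zeta,2r)$, shows that
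$$
\big|\{z\in B(\zeta,r):d\le t\}\big|\le C\,\big|\{z\in G\cap B(\zeta,3r):\kappa t/2<d\le t\}\big| .
$$
Letting $t\to0$ gives $|\partial G|=0$. Multiplying by $t^{p-2}$ and summing over $t=2^{-k}r$, $k\ge0$, we obtain \eqref{aik} for $r\le D/3$. Since $\partial G$ is bounded, \eqref{aik} for larger $r$ follows from this case.
\end{proof}

\end{document}
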